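\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{eg}[thm]{Example}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\cx}{\mathsf{cx}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Soc}{\mathsf{Soc}}

\begin{document}
\baselineskip=15pt

\title[Depth of tensor products and gaps in local cohomology]{Depth of tensor products of modules and gaps in local cohomology}
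\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be nonzero finitely generated modules over a local complete intersection $R$, with $\Tor_i^R(M,N)$ of finite length for all $i\geq 1$. Celikbas, Sadeghi and Takahashi characterized the vanishing of these Tor modules by depth conditions, in the case where $\depth(M\otimes_RN)$ exceeds the complexity of the pair. We give a short proof of their theorem. It rests on one observation: when the ring is deformed along a regular element, a sufficiently wide gap in the local cohomology of the derived tensor product keeps its lower end, while its upper end drops by one.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a problem that goes back to work of Huneke, Jorgensen and Wiegand.

\begin{ques}(\cite{HJW}; see also \cite[1.1]{CST}) \label{que}
For finitely generated modules $M$ and $N$ over a local complete intersection $R$, when does large depth of $M\otimes_RN$ force $(M,N)$ to be \emph{Tor-independent}, that is, force $\Tor_i^R(M,N)=0$ for all $i\geq 1$?
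\end{ques}

Over a regular local ring it is enough that $M\otimes_RN$ be torsion-free, by Auslander \cite{Au} and Lichtenbaum \cite{Li}. Answers over singular complete intersections were given by Huneke and Wiegand \cite{HW1}, in \cite{HJW}, and by Dao \cite{Da}. The question is tied to the \emph{depth formula}
\[
\depth(M)+\depth(N)=\depth(R)+\depth(M\otimes_RN),
\]
which Tor-independent pairs over complete intersections satisfy \cite[2.5]{HW1}. Celikbas, Sadeghi and Takahashi \cite[3.1]{CST} found an answer in terms of the complexity $\cx_R(M,N)$. We restate their theorem in full as Theorem \ref{main}; its core is the following.

\begin{thm}[Celikbas, Sadeghi and Takahashi] \label{intro}
Let $M$ and $N$ be nonzero finitely generated modules over a local complete intersection $R$. Suppose:
\begin{enumerate}[\rm(i)]
\item $\Tor_i^R(M,N)$ has finite length for each $i\geq 1$.
\item $\depth(M\otimes_RN)>\cx_R(M,N)$.
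\item $\depth(M)+\depth(N)-\depth(R)\geq \cx_R(M,N)$.
\end{enumerate}
Then $(M,N)$ is Tor-independent and satisfies the depth formula.
\end{thm}

The proof in \cite{CST} uses a finite projective hull and a string of cosyzygies to replace $M$ by a totally reflexive module. It then passes from Tor to Ext through Auslander transposes, applies a rigidity theorem of Celikbas and Dao \cite{CD}, and returns to Tor through Tate cohomology. The depth formulas of \cite{HW1} and \cite{AY} are further inputs. A second route is provided by Asgharzadeh, Celikbas and Sadeghi \cite{ACS1}, \cite[3.1]{ACS2}, whose work is the closest to ours. Again using hulls and transposes, they compare $\hh^i_\fm(M\otimes_RN)$ with the Tate homology $\widehat{\Tor}{}^R_{-i}(M,N)$. To reach Theorem \ref{intro} from this comparison one still needs a rigidity theorem for Tate homology and a depth formula.

The proof given here uses no hulls, transposes, Tate homology or rigidity theorems, and it obtains the depth formula along the way. The modules $M$ and $N$ stay fixed, and only the ring changes. Set $r=\cx_R(M,N)$. If $\Tor_q^R(M,N)$ is the first nonzero higher Tor, then the local cohomology of $M\lten_RN$ is nonzero in degree $-q$ and vanishes in degrees $-q+1,\dots,r$. Such a gap is wide enough for the nonvanishing in degree $-q$ to survive $r$ deformations of the ring. After $r$ suitable deformations the higher Tor modules eventually vanish, and local cohomology then begins in degree $\depth(M)+\depth(N)-\depth(R)-r\geq 0$, a contradiction. Beyond textbook material, we import only two facts of Avramov and Buchweitz \cite{AB} about complexity, stated in (\ref{cx}). Neither involves depth, and \cite{CST} depends on the same theory.

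Several ideas are borrowed. Running the change of rings sequence along a regular sequence is Murthy's method for rigidity of Tor \cite{Mu}, and Jorgensen \cite{Jo} used complexity to shorten the regular sequence. Change of rings also underlies the proofs of depth formulas in \cite{HW1}, \cite{Iy} and \cite{SSY}. The treatment of $\hh^i_\fm(M\otimes_RN)$ as a continuation of Tor to nonpositive degrees is the point of view of \cite{ACS1,ACS2}, which build on \cite{HW2}. Our contribution is to apply change of rings directly to a gap in the local cohomology of $M\lten_RN$, keeping track of both of its ends.

\section{Definitions and Preliminary Results}

\begin{chunk} \textbf{Convention.}
Rings are commutative, Noetherian and local, and $M$ and $N$ are nonzero finitely generated modules. A \emph{complete intersection} is a ring whose completion is a regular local ring modulo a regular sequence. Complexes are indexed cohomologically, so that $\hh^{-i}(M\lten_AN)=\Tor_i^A(M,N)$. For a ring $A$ over which $M$ and $N$ are modules, we write
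\[
\delta_A=\depth(M)+\depth(N)-\depth(A).
\]
The depths of $M$ and $N$ do not change under restriction along a surjection of rings. Hence, if $A$ is the quotient of $B$ by a regular sequence of length $s$, then $\delta_B=\delta_A-s$.
\end{chunk}

\begin{chunk} \textbf{Complexity.} \label{cx} (\cite{AB})
Let $R$ be a complete intersection. The \emph{complexity} $\cx_R(M,N)$ is the least integer $r\geq 0$ for which the minimal number of generators of $\Ext^i_R(M,N)$ is $O(i^{r-1})$. Thus $\cx_R(M,N)=0$ means that $\Ext_R^i(M,N)=0$ for all $i\gg0$. We use two facts.
\begin{enumerate}[\rm(i)]
\item $\cx_R(M,N)=0$ if and only if $\Tor^R_i(M,N)=0$ for all $i\gg 0$; see \cite[6.1]{AB}.
\item Suppose $R=Q/I$, where $(Q,\fn,k)$ is regular, $k$ is algebraically closed, and $I\subseteq\fn^2$ is generated by a regular sequence. There is a Zariski closed cone $V(I)\subseteq I/\fn I$ of dimension $\cx_R(M,N)$ with the following property: the class of an element $f\in I\setminus\fn I$ lies in $V(I)$ if and only if $\Ext^i_{Q/(f)}(M,N)\neq0$ for infinitely many $i$. See \cite[2.4 and 2.5]{AB}, and \cite[\S2]{BJ} for this formulation.
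\end{enumerate}
\end{chunk}

\begin{chunk} \textbf{An intermediate ring.} \label{tower} (cf.\ \cite[3.1]{BJ})
Let $R$ be a complete intersection and set $r=\cx_R(M,N)$. Completing $R$ and enlarging the residue field \cite[Appendice]{Bo} gives a flat local extension of $R$ whose closed fiber is a field and which has the form $Q/I$ of (\ref{cx})(ii). Such an extension preserves depths, lengths of Tor modules and complexity, so we may assume $R=Q/I$.

Let $c$ be the dimension of $I/\fn I$. The $r$-dimensional cone $V(I)$ meets some linear subspace $W$ of dimension $c-r$ only in the origin. Choose minimal generators $f_1,\dots,f_c$ of $I$ so that the classes of the first $c-r$ span $W$; these generators form a regular sequence. Put $J=(f_1,\dots,f_{c-r})$ and $P=Q/J$. By (\ref{cx})(ii), the isomorphism $J/\fn J\to W$ carries $V(J)$ onto $V(I)\cap W=\{0\}$, and so $\cx_P(M,N)=0$. In view of (\ref{cx})(i), we have:
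\[
R=P/(f_{c-r+1},\dots,f_c)\qquad\text{and}\qquad \Tor_i^P(M,N)=0\ \text{ for all } i\gg0.
\]
\end{chunk}

\begin{chunk} \textbf{Local cohomology.} \label{lc}
Fix a regular local ring $(Q,\fn)$, and let $C$ be the \v{C}ech complex on a set of generators of $\fn$. For a complex $X$ of $Q$-modules set $\hh^i_\fn(X)=\hh^i(C\otimes_QX)$. As $C$ is a finite complex of flat modules, exact triangles give long exact sequences. Moreover:
\begin{enumerate}[\rm(i)]
\item If $X$ is a nonzero finitely generated module, then $\inf\{i\mid\hh^i_\fn(X)\neq0\}=\depth(X)$.
\item If $\hh^i(X)=0$ for all $i\ll0$, then $\hh^i_\fn(X)=0$ for all $i\ll0$.
\item If each $\hh^i(X)$ has finite length, then $\hh^i_\fn(X)\cong\hh^i(X)$ for all $i$, because the localization $X_x$ is acyclic for every $x\in\fn$.
\end{enumerate}
For a quotient ring $A$ of $Q$ over which $M$ and $N$ are modules, we abbreviate
\[
\LL^i_A=\hh^i_\fn(M\lten_AN)\qquad(i\in\ZZ).
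\]
\end{chunk}

\begin{chunk} \textbf{Change of rings.} \label{cr}
Let $B$ be a quotient of $Q$, let $A=B/(f)$ for a nonzerodivisor $f$, and let $M$ and $N$ be $A$-modules. Since $fN=0$, the complex $A\lten_BN$ has cohomology $N$ in degrees $-1$ and $0$, and no other cohomology. Truncation gives an exact triangle $N[1]\to A\lten_BN\to N\to N[2]$ of complexes of $A$-modules. Applying $M\lten_A-$ and then local cohomology, we get the long exact sequence
\begin{equation}\tag{\ref{cr}.1}
\cdots\longrightarrow\LL_A^{i+1}\longrightarrow\LL_B^{i}\longrightarrow\LL_A^{i}\longrightarrow\LL_A^{i+2}\longrightarrow\LL_B^{i+1}\longrightarrow\cdots.
\end{equation}
\end{chunk}

\section{Main result}

This section is devoted to the proof of the following theorem, which contains Theorem \ref{intro}.

\begin{thm}[{\cite[3.1]{CST}}] \label{main}
Let $M$ and $N$ be nonzero finitely generated modules over a local complete intersection $R$. If $\Tor_i^R(M,N)$ has finite length for each $i\geq1$ and $\depth(M\otimes_RN)\geq\cx_R(M,N)+1$, then these six statements are equivalent:
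\begin{enumerate}[\rm(i)]
\item $(M,N)$ is Tor-independent.
\item $\depth(M)+\depth(N)-\depth(R)\geq\cx_R(M,N)$.
\item $\depth(M)+\depth(N)-\depth(R)=\depth(M\otimes_RN)$.
\item $\depth(M)+\depth(N)-\depth(R)\geq\depth(M\otimes_RN)$.
\item $\depth(M)+\depth(N)-\depth(R)\geq0$, and $\Tor_i^R(M,N)=0$ for $i\gg0$.
\item $\depth(M)+\depth(N)-\depth(R)\geq0$, and $\Ext^i_R(M,N)=0$ for $i\gg0$.
\end{enumerate}
\end{thm}

We keep the notation of (\ref{lc}). Let $a\in\ZZ\cup\{-\infty\}$ and $b\in\ZZ\cup\{\infty\}$ with $a<b$. We call $(a,b)$ a \emph{gap} for $A$ if $\LL_A^i=0$ whenever $a<i<b$, and $\LL_A^i\neq0$ whenever $i$ is an integer equal to $a$ or $b$. The first lemma is the key step.

\begin{lem} \label{gap}
Let $B$ be a quotient of $Q$, let $A$ be the quotient of $B$ by a regular sequence of length $s$, and let $M$ and $N$ be $A$-modules. If $(a,b)$ is a gap for $A$ and $b-a\geq s+2$, then $(a,b-s)$ is a gap for $B$.
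\end{lem}

\begin{proof}
By induction it suffices to treat $s=1$, where $b-a\geq3$. We read three pieces of (\ref{cr}.1).

If $a<i<b-1$, the outer terms of $\LL_A^{i+1}\to\LL_B^i\to\LL_A^i$ are zero, so $\LL_B^i=0$.

If $a$ is finite, then $\LL_B^a\to\LL_A^a\to\LL_A^{a+2}=0$ is exact, so $\LL_B^a\neq0$.

If $b$ is finite, then $0=\LL_A^{b-2}\to\LL_A^b\to\LL_B^{b-1}$ is exact, so $\LL_B^{b-1}\neq0$.
\end{proof}

The next lemma is a known case of the derived depth formula; see \cite{Fo}, \cite{Iy} and \cite{CJ}. We include a proof, as Lemma \ref{gap} reduces it to the classical computation over a regular ring.

\begin{lem} \label{ddf}
Let $P$ be the quotient of $Q$ by a regular sequence, and let $M$ and $N$ be $P$-modules with $\Tor_i^P(M,N)=0$ for all $i\gg0$. Then $(-\infty,\delta_P)$ is a gap for $P$.
\end{lem}

\begin{proof}
We first consider $Q$ itself. Set $p=\pd_Q(M)$ and $n=\depth(N)$, so that $\delta_Q=n-p$ by the Auslander--Buchsbaum formula. Let $F$ be the minimal free resolution of $M$ over $Q$. The finite double complex $F\otimes_Q(C\otimes_QN)$ gives a spectral sequence
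\[
\Tor_j^Q\bigl(M,\hh^i_\fn(N)\bigr)\Longrightarrow\LL_Q^{i-j},
\]
whose terms vanish unless $j\leq p$ and $i\geq n$. Therefore $\LL_Q^i=0$ for $i<n-p$, and $\LL_Q^{n-p}\cong\Tor_p^Q(M,\hh^n_\fn(N))$. Since $F$ is minimal, this last module contains $F_p\otimes_Q\Soc(\hh^n_\fn(N))\neq0$. So $(-\infty,\delta_Q)$ is a gap for $Q$.

Now let $s$ be the length of the regular sequence and put $b=\inf\{i\mid\LL_P^i\neq0\}$. By (\ref{lc})(ii) we have $b>-\infty$, so $(-\infty,b)$ is a gap for $P$. By Lemma \ref{gap}, $(-\infty,b-s)$ is a gap for $Q$. Hence $b=\delta_Q+s=\delta_P$.
\end{proof}

Together, the two lemmas give slightly more than Theorem \ref{main} requires.

\begin{thm} \label{tech}
Let $M$ and $N$ be nonzero finitely generated modules over a local complete intersection $R$, with $\Tor_i^R(M,N)$ of finite length for each $i\geq1$. Set
\[
r=\cx_R(M,N),\qquad t=\depth(M\otimes_RN),\qquad q=\inf\{i\geq1\mid\Tor_i^R(M,N)\neq0\},
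\]
and suppose $t+q\geq r+2$.
\begin{enumerate}[\rm(a)]
\item If $q=\infty$, then $\delta_R=t$.
\item If $q<\infty$, then $\delta_R\leq r-q$.
\end{enumerate}
\end{thm}

\begin{proof}
Arrange $Q\twoheadrightarrow P\twoheadrightarrow R$ as in (\ref{tower}). Truncation gives an exact triangle
\[
T\longrightarrow M\lten_RN\longrightarrow M\otimes_RN\longrightarrow T[1],
\]
where $\hh^i(T)=\Tor_{-i}^R(M,N)$ for $i<0$ and $\hh^i(T)=0$ for $i\geq0$. By (\ref{lc})(iii), $\hh^i_\fn(T)\cong\hh^i(T)$ for all $i$. Since the module $M\otimes_RN$ has no local cohomology in negative degrees, the long exact sequence of the triangle yields
\[
\LL_R^i\cong
\begin{cases}
\Tor_{-i}^R(M,N)&\text{if } i<0,\\
\hh^i_\fn(M\otimes_RN)&\text{if } i\geq0.
\end{cases}
\]
Thus $(-q,t)$ is a gap for $R$. As $t+q\geq r+2$, Lemma \ref{gap} shows that $(-q,t-r)$ is a gap for $P$. On the other hand, $\delta_P=\delta_R-r$, so by Lemma \ref{ddf} the first nonzero $\LL_P^i$ occurs at $i=\delta_R-r$. If $q=\infty$, this gives $t-r=\delta_R-r$. If $q<\infty$, then $\LL_P^{-q}\neq0$, and so $\delta_R-r\leq-q$.
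\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $r$, $t$ and $q$ as in Theorem \ref{tech}. That theorem applies, since $t\geq r+1$ and $q\geq1$. Part (a) is the implication (i)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(ii) hold because $t>r$. If (i) fails, then part (b) gives $\delta_R\leq r-1$, so (ii) fails. Thus (i)--(iv) are equivalent.

Conditions (i) and (iii) together give (v), and (v)$\Leftrightarrow$(vi) by (\ref{cx})(i). Finally, (vi) says that $\delta_R\geq0=r$, which gives (ii).
\end{proof}

\section{Applications and Examples}

In both corollaries below, $R$ is a local complete intersection and $\Tor_i^R(M,N)$ has finite length for each $i\geq1$; the numbers $r$, $t$ and $q$ are those of Theorem \ref{tech}. We first recover the depth bound of \cite[4.1]{CST}.

\begin{cor}
Either $\depth(M\otimes_RN)\leq\cx_R(M,N)$, or
\[
\depth(M\otimes_RN)\geq\depth(M)+\depth(N)-\depth(R).
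\]
\end{cor}

\begin{proof}
If $t>r$, then Theorem \ref{tech} gives $\delta_R=t$ or $\delta_R<r<t$.
\end{proof}

One can also trade depth for the vanishing of a few Tor modules. The next statement contains the complete intersection case of \cite[3.8]{CST}. That result also covers modules of finite complete intersection dimension over other rings, which we do not treat.

\begin{cor}
Let $n$ be an integer with $\depth(M)+\depth(N)-\depth(R)\geq n$ and $\depth(M\otimes_RN)\geq n+1$. If $\Tor_i^R(M,N)=0$ for $1\leq i\leq\cx_R(M,N)-n$, then $(M,N)$ is Tor-independent.
\end{cor}

\begin{proof}
We have $q\geq r-n+1$, and so $t+q\geq r+2$. If $q$ were finite, Theorem \ref{tech}(b) would give $\delta_R\leq r-q\leq n-1$.
\end{proof}

We close with two examples that show where the hypotheses enter. In the first, the gap is too narrow by one.

\begin{eg} (\cite[4.1]{HW1}; see also \cite[4.3]{CST})
Over the isolated singularity $R=k[[x,y,u,v]]/(uv-xy)$, where $k$ is a field, the ideals $M=(x,u)$ and $N=(y,u)$ are maximal Cohen--Macaulay and locally free on the punctured spectrum. Here $r=t=1$ and $\delta_R=3$, so both conclusions of Theorem \ref{tech} fail. It follows that $q=1$, and hence $t+q=r+1$. So the bound $t+q\geq r+2$ cannot be lowered.
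\end{eg}

In the second example, a Tor module of infinite length fills the gap.

\begin{eg}
Let $R=k[[x,y]]$, with maximal ideal $\fm$, and let $M=N=R/(x)$. Then $M\lten_RN\simeq M\oplus M[1]$, and we have $r=0$, $t=1$ and $\delta_R=0$. Condition (ii) of Theorem \ref{main} holds, but $\Tor_1^R(M,N)\cong M\neq0$. The proof breaks down because $\LL_R^0\cong\hh^1_\fm(M)\neq0$. Since $\Tor_i^R(M,N)=0$ for $i\geq2$, it is not enough in Theorem \ref{main} to assume finite length only for $i\gg0$; cf.\ \cite[3.10]{CST}.
\end{eg}

\end{document}
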